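\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\h}{H}
\newcommand{\fX}{\mathfrak X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\bD}{\mathbf D}
\newcommand{\br}{\mathbf r}
\newcommand{\bl}{\mathbf l}
\newcommand{\bt}{\mathbf t}
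\newcommand{\bs}{\mathbf s}
\newcommand{\PP}{\mathbb P}
\newcommand{\kb}{{\bar k}}

\begin{document}

\title{Tamely ramified torsors with non-abelian structure group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a proper variety with a simple normal crossings divisor. We show that a tamely ramified torsor with prescribed ramification, under an arbitrary finite group scheme, exists if and only if every admissible weight is carried by an essentially finite parabolic bundle satisfying an explicit condition on its Frobenius pull-backs. This removes the commutativity assumption from a theorem of Biswas and Borne, without changing their notion of torsor. The condition is automatic when the branches are ample and $\dim X\geq 2$, but we prove that it cannot be dropped in general, as they suspected. For curves we solve the existence problem completely.
\end{abstract}

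\maketitle

\section{Introduction}

\subsection{Torsors with prescribed ramification}

By Abhyankar's lemma, a Galois cover that is tamely ramified along a simple normal crossings divisor $D=\bigcup D_i$ is locally induced from a Kummer cover. Biswas and Borne \cite{BB22} turned this property into a definition of tamely ramified torsors under finite group schemes, and asked when such a torsor exists with a given index $r_i$ along each $D_i$.

They answered the question for abelian groups \cite[Theorem 2.8]{BB22}: an abelian torsor exists exactly when every weight allowed by the $r_i$ is a weight of an essentially finite parabolic bundle with abelian monodromy. Ahlqvist \cite{Ahl} extended this to more general ramification data, again for abelian groups.

\subsection{The non-abelian problem}

A tamely ramified torsor is a torsor on the stack of roots. The converse holds for abelian groups, but Rydh's local examples \cite[Appendix B]{BB22} show that it fails in general. The same difficulty is met in \cite{Mar} and \cite{Ota}. For this reason Biswas and Borne expected their criterion to become false when the commutativity assumptions are deleted, and they left open the search for a correct statement \cite[Remark 2.9(3)]{BB22}.

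One way around the difficulty is to allow more torsors. Arbitrary torsors on the stack of roots are handled by \cite{BB17}, and Mehidi \cite[Theorem 4.4]{Meh} has recently proved a non-abelian criterion for Kummer log flat torsors. These results do not decide whether there is a torsor locally induced from Kummer covers, which is the question treated here.

\subsection{Main results}

We introduce \emph{logarithmic} essentially finite parabolic bundles. On a smooth variety over an algebraically closed field, these are the $\cE_\cdot$ such that high Frobenius pull-backs of the individual bundles $\cE_\alpha$ are stable under logarithmic differential operators. We prove the following.
\begin{itemize}
\item Over any field, a tamely ramified torsor under some finite group scheme exists if and only if every admissible weight occurs in a logarithmic bundle (Theorem \ref{thm:main}).
\item The word ``logarithmic'' may be omitted if the $r_i$ are prime to the characteristic, or if the normal bundles of the $D_i$ have some positivity (Theorem \ref{thm:pos}).
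\item For curves, existence is decided by an explicit numerical condition (Theorem \ref{thm:curves}). The projective line with indices $(2,2,p)$, in odd characteristic $p$, already refutes the criterion with ``logarithmic'' omitted.
\item That criterion also fails for every index $r$ divisible by $p$ and in every dimension at least two, with $X$ smooth and $D$ smooth and connected (Theorem \ref{thm:counter}).
\end{itemize}

The main step is Proposition \ref{prop:key}, which recognizes the tamely ramified torsors among all torsors on the stack of roots by means of one associated vector bundle.

\subsection{Notations and conventions}

The base field $k$ has characteristic $p\geq 0$ and algebraic closure $\kb$. The scheme $X$ is proper, geometrically connected and geometrically reduced over $k$. The divisor $D$ has irreducible components $\bD=(D_i)_{i\in I}$ and has simple normal crossings: $X$ is regular along $D$, and at each point the equations of the branches are part of a regular system of parameters. We fix positive integers $\br=(r_i)_{i\in I}$. For a point $x$ we put $I_x=\{i: x\in D_i\}$, and $\br_x$ is obtained from $\br$ by replacing $r_i$ with $1$ for $i\notin I_x$.

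The identity component of a finite group scheme $G$ is $G^0$. If $p>0$, the absolute Frobenius is $F$, and $q=p^m$. For a module $M$ we write $M^{(q)}=F^{m*}M$, and $e^{(q)}=1\otimes e$ for $e\in M$. Thus $(ae)^{(q)}=a^qe^{(q)}$.

\section{Torsors and logarithmic parabolic bundles}

\subsection{Tamely ramified torsors}

Let $\spec R$ be a neighbourhood of a closed point $x$ meeting only the branches through $x$, and let $s_i\in R$ be equations for them. The \emph{Kummer cover} is $Z=\spec R[t_i]_{i\in I_x}/(t_i^{r_i}-s_i)$, with its action of $\mu_{\br_x}=\prod_{i\in I_x}\mu_{r_i}$. The following is \cite[Definition 2.2]{BB22}, with $G$ no longer assumed abelian.

\begin{definition}\label{def:tame}
Let $G$ be a finite $k$-group scheme. A finite flat $G$-invariant morphism $Y\to X$ is a \emph{tamely ramified $G$-torsor with ramification data $(\bD,\br)$} if the following holds at each closed point $x$. There are a finite extension $k'/k$, a monomorphism $\mu_{\br_x,k'}\to G_{k'}$, and a $k'$-scheme $X'$ which is an fppf neighbourhood of $x$, such that $Y$ and $Z\times^{\mu_{\br_x}}G$ are isomorphic $G$-schemes over $X'$.
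\end{definition}

Here an fppf neighbourhood is a flat morphism of finite presentation whose image contains $x$. By spreading out, allowing infinite extensions $k'/k$ gives the same notion.

\subsection{Parabolic bundles}\label{sub:par}

Let $\pi:\fX=\sqrt[\br]{\bD/X}\to X$ be the stack of roots. Let $(\cN_i,t_i)$ be the universal root of $D_i$, and $\cD_i$ the divisor $t_i=0$. The stack $\fX$ is proper, geometrically connected and geometrically reduced. We use the following dictionary, for which we refer to \cite{Bor}, \cite{BV} and \cite[\S 4]{BB22}.
\begin{itemize}
\item A vector bundle $E$ on $\fX$ is the same as a parabolic bundle $\cE_\cdot$ with weights in $\frac1\br\mathbb Z^I$, through $\cE_{\bl/\br}=\pi_*(E\otimes\cN^{-\bl})$.
\item It admits $\bl/\br$ as a weight at $x$ if and only if the character of $\mu_{\br_x}$ given by $\cN^{\bl}$ occurs in its fibre at $x$.
\item It is essentially finite if and only if it is pulled back from a finite gerbe over $k$.
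\end{itemize}
A $G$-torsor on $\fX$ and a representation $V$ of $G$ define an essentially finite bundle $E_V$. A finite gerbe is smooth, so it has a point over a finite separable extension of $k$. Hence every essentially finite bundle has the form $E_V$ after such an extension.

We call $E$ \emph{faithful} if every inertia group $\mu_{\br_x}$ acts faithfully on its fibre. The tensor powers of a faithful bundle carry all the weights.

Now fix $\bar x\in X(\kb)$ over $x$. Let $A$ be the henselization of $X_\kb$ at $\bar x$, and put
\[
B=A[t_i]_{i\in I_x}/(t_i^{r_i}-s_i),\qquad \Lambda=\bigoplus_{i\in I_x}\mathbb Z/r_i,\qquad \mu=\mu_{\br_x}.
\]
The ring $B$ is strictly henselian and $\Lambda$-graded, the $t_i$ form a regular sequence, and $\fX_A=[\spec B/\mu]$. A bundle $E$ gives a graded free $B$-module $M$. We write $(e_j)$ for a homogeneous basis of $M$ and $\lambda_j$ for the degree of $e_j$. For $\lambda\in\Lambda$, let $\langle\lambda\rangle$ be the representative with $0\le\langle\lambda\rangle_i<r_i$.

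\subsection{Logarithmic parabolic bundles}

Suppose that a bundle on $\fX_\kb$ is \emph{\'etale trivializable}, that is, trivial on a connected finite \'etale cover $\fX'$. Lift $\spec B\to\fX_\kb$ to $\fX'$. The restrictions to $\spec B$ of the global sections over $\fX'$ are the \emph{horizontal sections} at $\bar x$. They do not depend on the choices, because $\h^0(\fX',\cO)=\kb$ for every such cover.

The horizontal sections form a $\kb$-vector space mapping isomorphically to the fibre. This space is graded: if $\fX'$ is Galois, $\mu$ acts on it through a homomorphism to the Galois group. In particular, when $p>0$ its degrees have order prime to $p$.

Let $p>0$ and let $E$ be essentially finite, with $E_\kb=E_V$. For large $m$ the group $G^0$ acts trivially on $V^{(q)}$, so $F^{m*}E_\kb$ is \'etale trivializable. Let $H\subset M^{(q)}$ be its space of horizontal sections. Let $L_\lambda$ be the $A$-module generated by the $e^{(q)}$ with $e\in M_\lambda$. Explicitly,
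\begin{equation}\label{eq:L}
L_\lambda=\bigoplus_j A\,\bt^{q\langle\lambda-\lambda_j\rangle}e_j^{(q)},
\qquad
F^{m*}(\cE_{\bl/\br})\otimes A=\bt^{q\bl}L_{-\bl}.
\end{equation}

\begin{definition}\label{def:log}
An essentially finite parabolic bundle is \emph{logarithmic} if there is an $m\geq0$ such that $F^{m*}E_\kb$ is \'etale trivializable and
\begin{equation}\tag{$*_m$}
H=\sum_{\lambda\in\Lambda}H\cap L_\lambda
\end{equation}
at every $\bar x\in D(\kb)$. If $p=0$, every essentially finite parabolic bundle is called logarithmic.
\end{definition}

The name is explained by Proposition \ref{prop:diff}.

\begin{remark}\label{rem:log}\mbox{}
\begin{enumerate}
\item We have $H\cap L_\lambda=H\cap BL_\lambda$. Indeed, the part of $BL_\lambda$ of degree $q\lambda$ is $L_\lambda$, its other parts vanish in the fibre, and $H$ is graded and injects into the fibre. The module $BL_{-\bl}$ comes from the subsheaf $F^{m*}(\pi^*\cE_{\bl/\br}\otimes\cN^\bl)$ of $F^{m*}E$, so $(*_m)$ does not depend on the equations $s_i$.
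\item Condition $(*_m)$ implies $(*_{m+1})$, as one sees by applying $h\mapsto h^{(p)}$. Hence direct sums of logarithmic bundles are logarithmic.
\item Since $H$ is graded, \'etale trivializable bundles satisfy $(*_0)$, and essentially finite line bundles are logarithmic.
\end{enumerate}
\end{remark}

\subsection{Criteria of existence}

All parabolic bundles below have weights in $\frac1\br\mathbb Z^I$, and all tamely ramified torsors have ramification data $(\bD,\br)$.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(i)] There are a finite $k$-group scheme $G$ and a tamely ramified $G$-torsor over $X$.
\item[(ii)] For each closed point $x\in D$ and each $0\le\bl<\br_x$, some logarithmic essentially finite parabolic bundle admits $\bl/\br$ as a weight at $x$.
\item[(iii)] There is a faithful logarithmic essentially finite parabolic bundle.
\end{enumerate}
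\end{theorem}

Let (W) denote condition (ii) with the word ``logarithmic'' deleted. The statement questioned in \cite[Remark 2.9(3)]{BB22} is that (W) implies (i).

\begin{theorem}\label{thm:pos}
Condition \textup{(W)} is equivalent to \textup{(i)} in each of the following cases.
\begin{enumerate}
\item No $r_i$ is divisible by $p$.
\item $\h^0(D_i,\cO_X(-nD_i)_{|D_i})=0$ for all $i\in I$ and $n\geq1$. This holds, for instance, if each $D_i$ is ample and of positive dimension.
\end{enumerate}
In the second case every essentially finite parabolic bundle is logarithmic.
\end{theorem}

\begin{theorem}\label{thm:curves}
Let $k=\kb$ and $p>0$. Let $X$ be a smooth curve of genus $g$, and write $r_i=p^{a_i}n_i$ with $p\nmid n_i$. If $g\geq1$, a tamely ramified torsor always exists. If $g=0$, one exists if and only if both of the following hold.
\begin{enumerate}
\item[(a)] The family of those $n_i$ that exceed $1$ is empty, consists of two equal integers, or has at least three members.
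\item[(b)] All $a_i$ vanish, or their maximum is attained at least twice.
\end{enumerate}
Moreover, \textup{(W)} holds while \textup{(i)} fails exactly when $g=0$, \textup{(a)} holds, \textup{(b)} fails, and $n_i>1$ for at least two indices $i$ other than the one at which $a_i$ is maximal.
\end{theorem}

\begin{theorem}\label{thm:counter}
Let $k=\kb$ and $p>0$. Let $r$ be a multiple of $p$ and let $n\geq2$. There is a smooth projective variety $X$ of dimension $n$, with a smooth connected divisor $D$, such that \textup{(W)} holds for $(D,r)$ but no tamely ramified torsor with ramification data $(D,r)$ exists, under any finite group scheme.
\end{theorem}

The proofs occupy Sections \ref{sec:main}--\ref{sec:counter}.

\begin{remark}\mbox{}
\begin{enumerate}
\item By Theorem \ref{thm:curves}, the indices $(n,n,p)$ on $\PP^1$ give a counter-example for every $n\geq2$ prime to $p$. For $n=2$ the stack is $[\PP^1/(\mu_p\rtimes\mathbb Z/2)]$, and the group is that of Rydh's second family of examples.
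\item Fix $\br$ and an algebraically closed field of characteristic $p>0$. Then (W) implies (i) for all $(X,\bD)$ if and only if no $r_i$ is divisible by $p$. Indeed, if $p\mid r_0$, take $(X_0,D_0)$ from Theorem \ref{thm:counter}. For each $i\neq0$, multiply it by a plane with a smooth curve of degree $r_i$. The torsion line bundles $\cN_i(-1)$ show that (W) still holds, and a tamely ramified torsor on the product would restrict to one on $X_0$.
\end{enumerate}
\end{remark}

\section{Tamely ramified torsors among torsors on the stack of roots}

\subsection{Kummer torsors}

For a homomorphism $\rho:\mu\to G_\kb$, let $Z_\rho\to\fX_A$ be the $G$-torsor induced from the $\mu$-torsor $\spec B\to\fX_A$.

\begin{definition}
A $G$-torsor on $\fX$ or $\fX_\kb$ is \emph{Kummer at $\bar x$} if it is isomorphic to some $Z_\rho$ over $\fX_{A'}$, for a faithfully flat $A$-algebra $A'$ of finite presentation.
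\end{definition}

This is automatic away from $D$. It is also automatic if $G$ is \'etale: the torsor then has a section over $B$, and the resulting cocycle $\mu\times\spec B\to G$ factors through $\mu$.

\begin{lemma}\label{lem:dict}
The tamely ramified $G$-torsors over $X$ are the $G$-torsors $Y\to\fX$ that are Kummer at every $\bar x$, with $\rho$ injective.
\end{lemma}

\begin{proof}
By \cite[Proposition 3.7 and Corollary 3.8]{BB22}, which are proved for arbitrary finite $G$, a tamely ramified torsor factors through a $G$-torsor $Y\to\fX$, and the factorization is unique, also fppf locally on $X$. So the isomorphisms of Definition \ref{def:tame} are isomorphisms of torsors over the stack of roots. Thus $Y$ is Kummer at one $\bar x$ over each $x$, hence at all of them by conjugation.

Conversely, if $\rho$ is injective, $Z_\rho$ is the spectrum of $(B\otimes\kb[G])^\mu$, which is finite and flat over $A$. By descent, $Y$ is a scheme, finite and flat over $X$. The isomorphism over $A'$ spreads out to an fppf neighbourhood defined over a finite extension of $k$.
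\end{proof}

\subsection{The comparison with logarithmic bundles}

\begin{proposition}\label{prop:key}
Let $p>0$. Let $G$ be a finite $\kb$-group scheme, $Y\to\fX_\kb$ a $G$-torsor, and $V$ a representation such that the image $\Gamma$ of $G$ in $\GL(V^{(q)})$ is \'etale. Let $G'$ be the inverse image of $\Gamma$ under the Frobenius homomorphism $\GL(V)\to\GL(V^{(q)})$. It is a finite group scheme.
\begin{enumerate}
\item If $Y$ is Kummer at $\bar x$, then $E_V$ satisfies $(*_m)$ at $\bar x$.
\item If $E_V$ satisfies $(*_m)$ at $\bar x$, then $Y'=Y\times^GG'$ is Kummer at $\bar x$.
\item If $E_V$ satisfies $(*_m)$ at $\bar x$, $V$ is faithful and $A$ is regular, then $Y$ is Kummer at $\bar x$.
\end{enumerate}
\end{proposition}

Before the proof we record the non-abelian form of \cite[Proposition 3.5]{BB22} that results from it and from Lemma \ref{lem:dict}.

\begin{corollary}\label{cor:equiv}
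Assume that $X$ is smooth over $k$ along $D$. Let $G$ be a finite $k$-group scheme with a faithful representation $V$. The tamely ramified $G$-torsors are exactly the $G$-torsors $Y\to\fX$ such that $Y$ is a scheme and $E_V$ is logarithmic.
\end{corollary}

\begin{proof}[Proof of Proposition \ref{prop:key}]
For an $A$-algebra $A'$, put $B'=A'\otimes_AB$ and $M'=A'\otimes_AM$. By \eqref{eq:L}, the formation of $L_\lambda$ commutes with flat base change.

(1) Replace $A'$ by its henselization at a closed point over $\bar x$. The isomorphism with $Z_\rho$ gives a section of $Y$ over $B'$, and hence a graded isomorphism $V\otimes B'\simeq M'$, where $V$ is graded by $\rho$. The induced section of the \'etale torsor $Y\times^G\Gamma$ is already defined over $B$. Therefore $V^{(q)}$ is identified with $H$.

If $v\in V$ has degree $\lambda$, then $v^{(q)}$ lies in $H$ and in $A'\otimes_AL_\lambda$. By faithful flatness it lies in $L_\lambda$. These vectors span $H$.

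(2) The torsor $Y'$ consists of the frames of $E_V$ whose $m$-th Frobenius twist belongs to $Y\times^G\Gamma$. Choose a section of the latter over $B$; it identifies $V^{(q)}$ with $H$. By $(*_m)$, and since $\kb$ is perfect, $V$ has a basis $(v_j)$ such that each $h_j=v_j^{(q)}$ lies in some $L_{\lambda_j}$. Write
\[
h_j=\sum_l a_{jl}\,u_{jl}^{(q)},\qquad a_{jl}\in A,\quad u_{jl}\in M_{\lambda_j}.
\]
Let $A'$ be obtained from $A$ by formally adjoining $q$-th roots of the $a_{jl}$. It is finite and free over $A$. The vectors $e_j=\sum_l a_{jl}^{1/q}u_{jl}$ of $M'$ are homogeneous and satisfy $e_j^{(q)}=h_j$. They form a basis, since the $q$-th power of their determinant is a unit.

The frame $v_j\mapsto e_j$ is thus a section of $Y'$ over $B'$. As the $e_j$ are homogeneous, its cocycle $\mu\times\spec B'\to G'\subset\GL(V)$ is the constant homomorphism $\rho$ giving $v_j$ the degree $\lambda_j$. So $\rho$ takes values in $G'$, and $Y'\simeq Z_\rho$ over $\fX_{A'}$.

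(3) In the preceding argument we may now take $A'=A^{1/q}$, which is finite and flat over $A$ because $A$ is regular. The stack $\fX_{A'}$ is reduced, since it is flat over the domain $A'$ and is isomorphic to $\spec A'$ away from $D$.

The reduction $Y\subset Y'$ is a section of $Y'/G\to\fX_{A'}$. Over the closed point of $\spec B'$, it gives a $\kb$-point of $G'/G$ fixed by $\rho(\mu)$. The finite scheme $G'/G$ has only one point, so $\rho$ factors through $G$. The $G$-torsor induced by $\rho$ is then a second reduction of $Y'$. The morphism $Y'/G\to\fX_{A'}$ is finite and radicial, and its target is reduced, so it has at most one section. Hence the two reductions coincide.
\end{proof}

\subsection{Interpretation by differential operators}

This subsection is not needed in the sequel. Assume $k=\kb$ and $p>0$. Complete the $s_i$ to a system of coordinates at $x$. The logarithmic differential operators are generated over $A$ by the $\binom{s_i\partial_i}{a}$ for $i\in I_x$ and the divided powers $\partial_i^a/a!$ for the other coordinates.

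If $F^{m*}E$ is \'etale trivializable, differential operators act on it away from $D$, the horizontal sections being treated as constants. The next statement says that $(*_m)$ asks the $F^{m*}(\cE_{\bl/\br})$ to be logarithmic lattices, as in Gieseker's theory of regular singular stratified bundles \cite{Gie}.

\begin{proposition}\label{prop:diff}
Suppose that $F^{m*}E$ is \'etale trivializable and $q\geq\max r_i$. Then $(*_m)$ holds at $x$ if and only if every $F^{m*}(\cE_{\bl/\br})$ is stable at $x$ under logarithmic differential operators.
\end{proposition}

\begin{proof}
Both $H$ and the $L_\lambda$ have degrees in $q\Lambda$, a group of order prime to $p$. So sections of $F^{m*}(\cE_{\bl/\br})$ have expansions $\sum_\beta\bs^\beta h_\beta$, with $h_\beta\in H$ and exponents $\beta_i\in\mathbb Z_{(p)}$. The operator $\binom{s_i\partial_i}{a}$ multiplies the term of exponent $\beta$ by $\binom{\beta_i}{a}$.

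Assume $(*_m)$. The proof of Proposition \ref{prop:key}(2) and faithful flatness show that \eqref{eq:L} holds with horizontal vectors $h_j$ in place of the $e_j^{(q)}$. Each lattice thus has a basis of the form $(\bs^{\beta(j)}h_j)$, and is stable.

Conversely, a stable lattice is stable under $\binom{s_i\partial_i}{a}$ for every coordinate $s_i$. The functions $\binom{\cdot}{a}$ span the locally constant functions $\mathbb Z_p\to\mathbb F_p$. Hence the completed lattice contains each term of the expansion of each of its elements. By \eqref{eq:L}, the constant term of $e_j^{(q)}$ then lies in $H\cap L_{\lambda_j}$. These constant terms form a basis of $H$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:pos}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i)$\Rightarrow$(ii). Take for $V$ the regular representation of $G$. The bundle $E_V$ is logarithmic by Lemma \ref{lem:dict} and Proposition \ref{prop:key}(1). Its fibre at $\bar x$ surjects onto $\kb[\mu]$, so it contains all characters of $\mu$.

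(ii)$\Rightarrow$(iii). Over the locus where $I_x$ equals a given set $J$, the stack $\bigcap_{i\in J}\cD_i$ is a gerbe banded by $\prod_{i\in J}\mu_{r_i}$. A vector bundle on it is the sum of its isotypic subbundles. So the set of weights of a bundle is constant on each connected component of this locus. There are finitely many such components in all, and a finite direct sum of the bundles given by (ii) is faithful.

(iii)$\Rightarrow$(i). Let $E$ be faithful and logarithmic. Choose a finite separable extension $k'/k$ such that $E_{k'}=E_V$ for a torsor $Y_0$ under a finite subgroup scheme $G_0\subset\GL(V)$. If $p=0$, put $G_1=G_0$. If $p>0$, choose $m$ such that $(*_m)$ holds everywhere and $G_0^0$ acts trivially on $V^{(q)}$. Then let $G_1$ be the product of $G_0$ and the $m$-th Frobenius kernel of $\GL(V)$.

Put $Y_1=Y_0\times^{G_0}G_1$. For each $k$-embedding $\sigma:k'\to\kb$, the torsor $Y_1^\sigma$ on $\fX_\kb$ is Kummer everywhere. This is Proposition \ref{prop:key}(2) if $p>0$, and is automatic if $p=0$. The homomorphisms $\rho$ are injective because $E$ is faithful.

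As in \cite{BB17}, we return to $k$ by Weil restriction. Since $k'/k$ is separable, $G=\mathrm R_{k'/k}G_1$ is finite, and $Y=\mathrm R_{\fX_{k'}/\fX}Y_1$ is a $G$-torsor on $\fX$. Over $\kb$ it is the product of the $Y_1^\sigma$. A product of Kummer torsors is Kummer, so Lemma \ref{lem:dict} applies.
\end{proof}

\begin{remark}\label{rem:W}\mbox{}
\begin{enumerate}
\item Omitting the logarithmic and Kummer conditions from this proof gives the criterion of \cite{BB17} for $\fX$. Namely, (W) holds if and only if there is a faithful essentially finite bundle, if and only if some torsor on $\fX$ under a finite group scheme is a scheme.
\item Abelian torsors are Kummer by \cite[Proposition 3.13]{BB22}, so bundles with abelian monodromy are logarithmic. If $X$ is smooth along $D$, Proposition \ref{prop:key}(3) allows the choice $G_1=G_0$. The group $G$ can then be taken abelian, nilpotent or solvable whenever the monodromy of $E$ is.
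\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
We may assume $p>0$. Let $E$ be essentially finite. By \S\ref{sub:par}, for large $m$ the bundle $F^{m*}E$ is trivial on a finite \'etale cover $\fX''\to\fX$.

In case (1), choose $q\equiv1$ modulo all the $r_i$. Then $F^{m*}E$ has the same weights as $E$, and is logarithmic by Remark \ref{rem:log}(3).

In case (2) we show that $E$ itself is logarithmic. Let $\fX'$ be a connected component of $\fX''_\kb$, and write $F^{m*}E=H\otimes\cO$ on it. Let $\cD'$ be a connected component of the inverse image of $\cD_i$ in $\fX'$, with ideal $\mathcal J$. Then
\begin{equation}\label{eq:van}
\h^0(\cD',\mathcal J^n/\mathcal J^{n+1})=\h^0(\cD',\cN_i^{-n})=0\qquad(n\geq1).
\end{equation}
By flat base change it is enough to check this on a connected finite \'etale cover of $\cD_i$. Such a cover is regular, hence integral. So a non-zero section of $\cN_i^{-n}$ on it has a non-zero norm on $\cD_i$. The $r_i$-th power of this norm descends to $D_i$ and contradicts the hypothesis.

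Decompose $E_{|\cD_i}$ according to the degree $l\in\mathbb Z/r_i$ for the action of $\mu_{r_i}$. Pulling back by $F^m$ gives a decomposition of $H\otimes\cO_{\cD'}$. Its projectors are matrices over the finite local $\kb$-algebra $\h^0(\cD',\cO)$. Increasing $m$ by one raises their entries to the $p$-th power. We may thus assume, for all $i$ and $\cD'$, that the decomposition is constant, say $H=\bigoplus_lH_{i,l}$.

Let $\cL_{i,l}\subset H\otimes\cO$ be the subsheaf given locally by
\[
\sum_{\lambda\,:\,\lambda_i=l}BL_\lambda=\bigoplus_jB\,t_i^{q\langle l-\lambda_{j,i}\rangle}e_j^{(q)}.
\]
We claim that $H_{i,l}\subset\cL_{i,l}+\mathcal J^nH$ for all $n\geq1$. This holds for $n=1$, because the image of $\cL_{i,l}$ in $H\otimes\cO_{\cD'}$ is $H_{i,l}\otimes\cO_{\cD'}$. The local description gives
\[
\frac{\cL_{i,l}+\mathcal J^nH}{\cL_{i,l}+\mathcal J^{n+1}H}\simeq
\bigoplus_{l'\,:\,q\langle l-l'\rangle>n}H_{i,l'}\otimes\mathcal J^n/\mathcal J^{n+1}.
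\]
By \eqref{eq:van} this sheaf has no global sections, and the claim follows by induction. Taking $n=qr_i$, we find that $H_{i,l}\subset\cL_{i,l}$ near $\cD'$.

Finally, fix a point of $\fX'$ over $\bar x$, and use the components $\cD'$ through it. The subspace $H_\lambda=\bigcap_{i\in I_x}H_{i,\lambda_i}$ corresponds, in the fibre, to the span of the $e_j^{(q)}$ with $\lambda_j=\lambda$. So $H=\bigoplus_\lambda H_\lambda$. Since the $t_i$ form a regular sequence,
\[
H_\lambda\subset\bigcap_{i\in I_x}\cL_{i,\lambda_i}=BL_\lambda .
\]
By Remark \ref{rem:log}(1), this proves $(*_m)$.
\end{proof}

\section{Proof of Theorem \ref{thm:curves}}\label{sec:curves}

In this section $k=\kb$, $p>0$, and $D$ consists of points $x_i$ on a smooth curve. We use the positive characteristic form of the Bundgaard--Nielsen--Fox theorem, due to Mitsui \cite[\S 5]{Mit}: for $n_i$ prime to $p$, there is a connected Galois cover of $\PP^1$ with ramification index exactly $n_i$ over $x_i$, and unramified elsewhere, if and only if (a) holds.

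\subsection{An obstruction on the projective line}

\begin{lemma}\label{lem:obstruction}
Let $X=\PP^1$, and let $x_0$ be one of the $x_i$. Let $E$ be an essentially finite bundle such that $F^*E$ is \'etale trivializable. Suppose that at each $x_i\neq x_0$ the degrees $\lambda_j$ have order prime to $p$ and $(*_1)$ holds. Then $E$ is \'etale trivializable.
\end{lemma}

\begin{proof}
Since $k$ is perfect, every representation of a finite constant group is a Frobenius twist. So $F^*E=F^*E'$ with $E'$ \'etale trivializable. On $X\setminus D$ these two presentations give two canonical connections, $\nabla$ and $\nabla'$. We bound the poles of the endomorphism-valued form $\omega=\nabla-\nabla'$.

Work at $x_i$, with parameter $s=t^{r_i}$, and lift degrees to integers. View $\theta=\omega(\partial_s)$ as a $B[1/t]$-linear endomorphism of degree zero of $M^{(p)}[1/t]$. For each $l$, the lattice $t^l(M^{(p)})_{-l}$ has a basis of the form $s^{\nu_j}(t^{-\lambda_j}e_j)^{(p)}$ with $\nu_j\in\mathbb Z$. It is therefore stable under $\nabla_{s\partial_s}$, and for the same reason under $\nabla'_{s\partial_s}$. Hence $s\theta$ preserves $M^{(p)}$.

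For $i\neq0$ we claim that $\theta$ itself preserves $M^{(p)}$. Let $h\in H\cap L_\lambda$ be non-zero. It is non-zero in the fibre, so $\lambda$ is one of the $\lambda_j$ and has order prime to $p$. Write $h=e'^{(p)}$ with $e'$ a horizontal section of $E'$. The degrees of such sections have order prime to $p$, and $h$ has degree $p\lambda$, so $e'$ is homogeneous of degree $\lambda$.

Thus $t^{-p\lambda}h=(t^{-\lambda}e')^{(p)}$ is killed by $\nabla'$. It also lies in $t^{-p\lambda}L_\lambda=F^*(t^{-\lambda}M_\lambda)$, which is stable under $\nabla_{\partial_s}$. Hence $\theta(h)\in L_\lambda$. By $(*_1)$ such vectors $h$ generate $M^{(p)}$, and the claim follows.

We have shown that $\omega$ is a global section of
\[
\pi^*\Omega^1_X(x_0)\otimes\End(F^*E)=\pi^*\cO(-1)\otimes\End(F^*E).
\]
On a connected finite \'etale cover of $\fX$, the bundle $\cO(-1)$ has no non-zero section, because the product with any section of $\cO_{\PP^1}(1)$ is a constant having a zero. So $\omega=0$.

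By Cartier descent, the identity of $F^*E$ is $F^*u$ for an isomorphism $u:E\to E'$ over $X\setminus D$. At $x_i$, the entrywise $p$-th power of the matrix of $u$ is invertible over the discrete valuation ring $B$. The same is then true of the matrix itself, so $u$ extends to an isomorphism on $\fX$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $X=\PP^1$, and suppose that \textup{(b)} fails. Let $Y\to\fX$ be a $G$-torsor with $Y$ a scheme. Then $Y$ is not tamely ramified, and the $n_i$ are not all equal to $1$.
\end{lemma}

\begin{proof}
Let $a_0\geq1$ be the unique maximum. Replace $G$ by the image of Nori's fundamental group scheme of $\fX$. By Corollary \ref{cor:equiv}, applied to a faithful representation of the original group, this does not affect tame ramification. Now a bundle $E_V$ is \'etale trivializable if and only if $G^0$ acts trivially on $V$.

Take $V$ faithful, and let $m$ be minimal such that $G^0$ acts trivially on $V^{(p^m)}$. Since $\mu_{p^{a_0}}\subset G^0$, we have $m\geq a_0$. Put $E=F^{(m-1)*}E_V$. Then $F^*E$ is \'etale trivializable and $E$ is not. For $i\neq0$ we have $m-1\geq a_i$, so the degrees of $E$ at $x_i$ have order dividing $n_i$.

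By Lemma \ref{lem:obstruction}, $(*_1)$ fails for $E$ at some $x_i\neq x_0$. By Proposition \ref{prop:key}(1), $Y$ is not Kummer there. Moreover $n_i>1$, for otherwise all the $\lambda_j$ would vanish and we would have $H\subset(M^{(p)})_0=L_0$.
\end{proof}

\subsection{End of the proof}

We use two constructions. Let $y\neq y'$ be points of a smooth projective curve whose indices are both divisible by an integer $d$. Since the Jacobian is divisible, $\cO(\frac1d(y-y'))$ becomes torsion after twisting by a line bundle from the curve. Call the resulting torsion line bundle $T_d(y,y')$. The subgroup $\mu_d$ of inertia at $y$ acts faithfully on it whenever $d$ is prime to the quotient of the index of $y$ by $d$. Next, the direct image of an $N$-torsion line bundle under a finite \'etale cover of degree $\delta$ is essentially finite, being associated with a torsor under $\mu_N^\delta\rtimes\mathfrak S_\delta$.

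\emph{Suppose $g\geq1$.} Choose a non-trivial connected \'etale Galois cover $f:\widetilde X\to X$, and two points $y_i,y_i'$ over each $x_i$. The bundle $\bigoplus_if_*T_{r_i}(y_i,y'_i)$ on $\fX$ is essentially finite and faithful. Condition $(*_m)$ can be checked after pulling back to $\widetilde X$, where the bundle is a sum of torsion line bundles. So it is logarithmic, and Theorem \ref{thm:main} applies.

\emph{Suppose $g=0$.} If (W) holds, some $G$-torsor $Y\to\fX$ is a scheme, by Remark \ref{rem:W}. Then $Y/G^0$ defines a tame Galois cover of $\PP^1$ with indices $n_i$, so (a) holds. In particular (i) implies (a). By Lemma \ref{lem:unique}, (i) also implies (b).

Assume (a) from now on, and let $\widetilde X\to X$ be a connected Galois cover with indices $n_i$. Let $\widetilde\fX$ be the stack of roots of $\widetilde X$ with index $p^{a_i}$ at the points over $x_i$. The morphism $f:\widetilde\fX\to\fX$ is finite \'etale. The bundle $f_*\cO$ is \'etale trivializable, and each $\mu_{n_i}$ acts faithfully on it.

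If (b) holds, choose for each $i$ with $a_i>0$ an index $j(i)\neq i$ with $a_{j(i)}\geq a_i$. The sum of $f_*\cO$ and the $T_{p^{a_i}}(x_i,x_{j(i)})$ is faithful and logarithmic, so (i) holds.

It remains to decide (W) when (b) fails, with maximum $a_0$. Put $J=\{i\neq0:n_i>1\}$.

If $|J|\le1$, then by (a) the cover $\widetilde X\to X$ is trivial, or cyclic and totally ramified at $x_0$ and one other point. So $\widetilde X\simeq\PP^1$, the indices of $\widetilde\fX$ are powers of $p$, and their maximum is attained once. By Lemma \ref{lem:unique} no finite torsor on $\widetilde\fX$ is a scheme. The same is then true on $\fX$, and (W) fails.

If $|J|\geq2$, we can arrange that $x_0$ has two preimages $y,y'$. Indeed, if $\widetilde X$ has positive genus, replace it by a larger unramified cover. If it has genus zero and $x_0$ were totally ramified, the cover would be cyclic with only two branch points, one of them $x_0$, contrary to $|J|\geq2$. The bundle
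\[
f_*\cO\oplus f_*T_{p^{a_0}}(y,y')\oplus\bigoplus_{i\neq0}T_{p^{a_i}}(x_i,x_0)
\]
is essentially finite and faithful, so (W) holds. \qed

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

Here $k=\kb$ and $p>0$. A local example is not enough, since all torsors on $\fX$ have to be excluded at once. We therefore realize a given local model, to a given order, inside a torsor from which all others are induced. The construction is a variant of that of Godeaux and Serre \cite{Ser}.

\begin{proposition}\label{prop:real}
Let $G$ be a finite group scheme, and let $C\to[\mathbb A^1/\mu_r]$ be a $G$-torsor with $C$ a scheme. Let $q\geq1$ and $n\geq2$. There are a smooth projective variety $X$ of dimension $n$, a smooth connected divisor $D$, and a $G$-torsor $Y\to\fX=\sqrt[r]{D/X}$ with the following properties.
\begin{enumerate}
\item $Y$ is a projective scheme, $\h^0(Y,\cO)=k$, and every torsor on $Y$ under a finite group scheme is trivial.
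\item At some point $x\in D$, and for some equation of $D$, the restriction of $Y$ to $[\spec(B/t^q)/\mu_r]$ is the pull-back of $C$ along the morphism defined by $t$.
\end{enumerate}
\end{proposition}

We first deduce the theorem.

\subsection{The counter-example}

The local model is adapted from Rydh's first family \cite[Appendix B]{BB22}. We place it in a group with few normal subgroups.

Put $b=p+1$, and choose $q=p^m>r$. Let $\nu$ be the integer with $1\le\nu\le r$ and $\nu\equiv q\pmod r$. Define
\[
\rho:\mu_r\to\SL_b,\qquad\rho(\zeta)=\operatorname{diag}(\zeta,1,\dots,1,\zeta^{-1}).
\]
Let $\Gamma=\rho(\mu_r)_{\mathrm{red}}$, and let $G\subset\SL_b$ be the inverse image of $\Gamma$ under the homomorphism $g\mapsto g^{(q)}$ that raises all entries to the $q$-th power. Then $G$ contains $\rho(\mu_r)$, and $G_{\mathrm{red}}=\Gamma$. Write $u(a)$ for the elementary matrix with entry $a$ in position $(1,2)$, and set
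\[
\widehat C=\{(t,g)\in\mathbb A^1\times\SL_b\;:\;g^{(q)}\in u(t^\nu)\Gamma\}.
\]
This is a right $G$-torsor over $\mathbb A^1$. Since $\rho(\zeta^q)u(t^\nu)=u((\zeta t)^\nu)\rho(\zeta^q)$, the group $\mu_r$ acts freely on it by $(t,g)\mapsto(\zeta t,\rho(\zeta)g)$. Apply Proposition \ref{prop:real} to $C=\widehat C/\mu_r$. As $Y$ is a scheme, (W) holds.

\emph{The torsor $Y$ is not Kummer at $x$.} Consider the bundle associated with the standard representation. By property (2), the module $M$ has a homogeneous basis $e_1,\dots,e_b$ in which $te_1$ and $e_2$ have degree zero, and $H$ is congruent to $u(t^\nu)k^b$ modulo $t^q$ in the basis $(e_j^{(q)})$.

If $(*_m)$ held, some $h\in H\cap L_\lambda$ would be congruent to $u(t^\nu)v$ with $v_2\neq0$. The second coordinate of $h$ is then a unit, so $\lambda=0$ by \eqref{eq:L}. Again by \eqref{eq:L}, its first coordinate is divisible by $t^q$. But that coordinate is congruent to $v_1+v_2t^\nu$, and $0<\nu<q$. So $(*_m)$ fails, and Proposition \ref{prop:key}(1) gives the assertion.

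\emph{No other torsor is tamely ramified.} Suppose that $Y_1\to\fX=[Y/G]$ is a tamely ramified $G_1$-torsor. By property (1) it is trivial on $Y$, and the resulting cocycle $Y\times G\to G_1$ factors through $G$. So $Y_1$ is induced from $Y$ along a homomorphism $G\to G_1$. Since $Y_1$ is a scheme, the kernel $K$ meets the inertia group $\rho(\mu_r)$ trivially.

The Lie algebra $\Lie G=\mathfrak{sl}_b$ is simple, because $b\geq3$ and $p\nmid b$. Its ideal $\Lie K$ does not contain $\Lie\rho(\mu_r)$, which is non-zero because $p\mid r$. So $K$ is \'etale. Then $K\subset\Gamma\subset\rho(\mu_r)$, and $K$ is trivial.

A faithful representation of $G_1$ is therefore faithful for $G$. By Corollary \ref{cor:equiv}, $Y$ is tamely ramified, which is a contradiction. \qed

\subsection{Proof of Proposition \ref{prop:real}}\mbox{}

\emph{Step 1: embedding the local model.} Let $\cL$ be the line bundle on $\mathrm B\mu_r$ whose pull-back to $[\mathbb A^1/\mu_r]$ has the coordinate $t$ as a section. Let $C_q\subset C$ be the finite subscheme $t^q=0$. Put
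\[
W=\h^0(C_q,\cL)\oplus k[G]^{n+1},\qquad c=\dim W-1,\qquad N=c+n+1.
\]
Let $G$ act on $\PP=\Proj(\Sym(W)[z_1,\dots,z_N])$, fixing the $z_a$. Let $\Pi\simeq\PP^c$ be the subspace $z=0$. The group $G$ acts freely on a dense open subset of its group algebra, namely on the units. So the non-free locus in $\PP\setminus\Pi$ has codimension at least $n+1$.

Let $\Sigma_q$ be the pull-back of $C$ to $[\spec(k[z]/(z)^q)/\mu_r]$ along $t=z_1$, all the $z_a$ having degree one. Let $\Sigma\subset\Sigma_q$ be the locus $z=0$, so that $[\Sigma/G]=\mathrm B\mu_r$.

Send the second summand of $W$ to zero. Then $W$ and the $z_a$ give sections of $\cL$ on $\Sigma_q$, and hence an equivariant morphism $\Sigma_q\to\PP$. The inverse image of $\Pi$ is $\Sigma$, and $\Sigma\to\Pi$ is a closed immersion because $W$ surjects onto $\h^0(\Sigma,\cL)$. By Nakayama's lemma $\Sigma_q\to\PP$ is a closed immersion. Let $\mathcal I$ be its ideal.

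\emph{Step 2: a complete intersection.} Near $\Sigma$ the stabilizers act faithfully on $\cO(1)$, so they are diagonalizable. Taking $G$-invariants is therefore exact near the image of $\Sigma$ in $\PP/G$ \cite[Theorem 3.2]{AOV}.

The scheme $\Sigma$ is a local complete intersection, being a $G$-torsor over a smooth stack. Its conormal sheaf $\mathcal C$ in $\Pi$ is thus a bundle of rank $c$ on $\mathrm B\mu_r$. We write $\mathcal C\simeq\bigoplus_{j=1}^c\cL^{-d_j}$, where the $d_j$ can be taken as large as we like. The morphism $\mathcal I\to\mathcal C$ is surjective. By exactness of invariants and Serre vanishing on $\PP/G$, so are the maps
\[
\h^0(\PP,\mathcal I(d_j))^G\longrightarrow\h^0(\Sigma,\mathcal C(d_j))^G .
\]
Choose general elements $f_j$ of the left-hand sides, and let $P=V(f_1,\dots,f_c)$. The $f_j$ generate $\mathcal C$, so $\Sigma$ is an open and closed subscheme of $P\cap\Pi$.

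These linear systems contain $z_a^{d_j-\deg g}g$ for every invariant form $g$ of degree at most $d_j-q$. For large $d_j$ they therefore define immersions of $(\PP\setminus\Pi)/G$. Apply Bertini's theorem there, and recall that $\dim\Pi=N-n-1$. We find that $P$ is a complete intersection of dimension $N$. Moreover, outside a closed subset of dimension at most $N-n-1$, the action on $P$ is free with smooth quotient.

In particular the $z_a$ form a regular sequence on $P$ along $\Sigma$. The subscheme of $P$ defined there by $(z)^q$ contains $\Sigma_q$ and has the same length, so it equals $\Sigma_q$.

\emph{Step 3: blowing up.} By exactness of invariants, the canonical trivialization of $\cL^r$ on $\Sigma_q$ extends to an invariant trivialization of $\cO(r)$ on an invariant affine neighbourhood $P_0$ of $\Sigma$ in $P$. After shrinking $P_0$, the group $G$ acts freely on the corresponding $\mu_r$-torsor. Let $\spec R$ be the quotient. Then
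\[
[P_0/G]=[\spec R/\mu_r],\qquad R/(z)^q=k[z]/(z)^q,
\]
and the $z_a$ are regular parameters of degree one at the origin of $\spec R$.

Consider the chart $R'=R[z_1/z_a,\dots,z_N/z_a]$ of the blow-up of the origin. The quotient $R'/z_aR'$ is a polynomial ring concentrated in degree zero. It follows that
\[
R'=R'_0[t]/(t^r-s),\qquad t=z_a,\quad s=z_a^r,\quad R'_0/sR'_0=R'/z_aR' .
\]
Let $\widetilde P$ be the blow-up of $P$ along $\Sigma$, and let $Q=\widetilde P/G$. The computation shows that the exceptional divisor maps onto a Cartier divisor $\Delta\simeq\PP^{N-1}$ of $Q$. It also shows that, near $\Delta$, the scheme $Q$ is smooth and $[\widetilde P/G]=\sqrt[r]{\Delta/Q}$. By Step 2, both properties hold outside a closed subset of $Q$ of dimension at most $N-n-1$.

\emph{Step 4: cutting down.} The scheme $Q$ is projective. Let $X\subset Q$ be the intersection of $N-n$ general hypersurfaces, each of sufficiently large degree, and let $Y\subset\widetilde P$ be its inverse image. Then $X$ avoids the closed subset just mentioned and is smooth. The divisor $D=X\cap\Delta$ is a smooth complete intersection of positive dimension in $\PP^{N-1}$, hence connected. We have $[Y/G]=\sqrt[r]{D/X}$.

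Property (1), and with it the connectedness of $X$, is Proposition \ref{prop:lef} below. Property (2) holds at any point of $D$ in the chart $a=1$, since there the ideal $(z)^q$ becomes $(t^q)$. \qed

\appendix

\section{Torsors on blown-up complete intersections}

Let $k=\kb$ and $p>0$. We need a Lefschetz theorem in the spirit of \cite{BH}, for schemes that may be singular.

\begin{proposition}\label{prop:lef}
Let $P=V(f_1,\dots,f_c)$ be a complete intersection of dimension $N\geq3$ in a projective space $\PP$. Let $\Pi$ be a linear subspace of codimension $N$, let $\Sigma$ be a finite open and closed subscheme of $P\cap\Pi$, and let $\beta:\widetilde P\to P$ be the blow-up of $\Sigma$. Let $Y$, of dimension at least two, be obtained from $\widetilde P$ by successively taking effective Cartier divisors in sufficiently high powers of an ample line bundle. Then $\h^0(Y,\cO)=k$, and every torsor on $Y$ under a finite group scheme is trivial.
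\end{proposition}

The infinitesimal part of the proof rests on the following notion. Call a projective scheme $S$ \emph{$F$-rigid} if there are a nilpotent thickening $S\subset S^\sharp$ and a finite locally free surjection $\phi:S^\sharp\to S$ extending the Frobenius of $S$, such that:
\begin{itemize}
\item the ideal of $S$ in $S^\sharp$ has a finite filtration whose quotients are vector bundles on $S$ with vanishing $\h^1$;
\item $\h^0(S,\mathcal A\otimes\mathcal A)=k$, where $\mathcal A=\phi_*\cO_{S^\sharp}$.
\end{itemize}

\begin{lemma}\label{lem:rigid}
If $S$ is $F$-rigid, then $\h^0(S,\cO)=k$, and every torsor on $S$ under an infinitesimal group scheme is trivial.
\end{lemma}

\begin{proof}
The first assertion holds because $\cO\subset\mathcal A\otimes\mathcal A$. Let $E$ be a bundle with $F^*E$ trivial. By the first condition, a trivialization of $F^*E$ lifts to one of $\phi^*E$. The descent datum along $\phi$ is then a matrix over the field $\h^0(S^\sharp\times_SS^\sharp,\cO)$. It restricts to the identity on the diagonal, so it is the identity, and $E$ is trivial.

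The algebra of functions of an infinitesimal torsor is a bundle trivialized by a power of Frobenius. By induction it is trivial. The torsor is therefore the product of $S$ and a finite $k$-scheme, and has a section.
\end{proof}

\begin{lemma}\label{lem:hyp}
Let $S$ be $F$-rigid and Cohen--Macaulay of pure dimension at least three, with an ample line bundle $\cO(1)$. For $d\gg0$, every effective Cartier divisor $S_1\in|\cO(d)|$ is $F$-rigid.
\end{lemma}

\begin{proof}
By Serre duality and Serre vanishing, a given vector bundle $\mathcal G$ on $S$ satisfies $\h^i(S,\mathcal G(-d))=0$ for $i\le2$ and $d\gg0$.

Put $S_1^\sharp=\phi^{-1}(S_1)$. Let $\mathcal G_0=\cO$, and let $\mathcal G_1,\mathcal G_2,\dots$ be the quotients of the given filtration. The ideal of $S_1$ in $S_1^\sharp$ is filtered with quotients $\mathcal G_a(-jd)_{|S_1}$, where $0\le j<p$ and $(a,j)\neq(0,0)$. The $\h^1$ of such a quotient lies in an exact sequence between $\h^1(S,\mathcal G_a(-jd))$ and $\h^2(S,\mathcal G_a(-(j+1)d))$, and both vanish. In the same way $\h^0(S_1,\mathcal A\otimes\mathcal A)=\h^0(S,\mathcal A\otimes\mathcal A)=k$.
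\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lef}]
The scheme $P$ is $F$-rigid. Take $P^\sharp=V(f_1^p,\dots,f_c^p)$, with $\phi$ the base change of the Frobenius of $\PP$. The powers of the ideal of $P$ have as quotients sums of line bundles $\cO_P(-d)$, whose $\h^1$ vanishes. The sheaf $\mathcal A=(F_*\cO_\PP)_{|P}$ is the sum of $\cO_P$ and of bundles $\cO_P(-d)$ with $d>0$, which have no sections.

The scheme $\widetilde P$ is $F$-rigid as well. Near $\Sigma$, the equations of $\Pi$ form a regular sequence on $P$. Over a neighbourhood of $\Sigma$, therefore, $\widetilde P$ is cut out by the regular sequence $(f_j)$ in the smooth blow-up of $\PP$ along $\Pi$. Glue the subscheme $V(f_1^p,\dots,f_c^p)$ of this blow-up, with its Frobenius morphism to $\widetilde P$, to $P^\sharp\setminus\Sigma$.

The quotients of the filtration are now sums of bundles $\beta^*\cO_P(-d)$. Their $\h^1$ vanishes because $\mathrm R\beta_*\cO=\cO$, the centre being regularly embedded. Sections of the new $\mathcal A\otimes\mathcal A$ inject into sections of the old one over $P\setminus\Sigma$. These extend to $P$, which is Cohen--Macaulay of dimension at least two, so they are constant.

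By Lemma \ref{lem:hyp}, $Y$ is $F$-rigid.

For \'etale covers we use Grothendieck's theorem: an ample effective Cartier divisor in a connected projective local complete intersection of pure dimension at least three has the same \'etale fundamental group as the ambient scheme \cite[X 3.4, XII 3.5]{SGA2}. It shows that $P$ is simply connected. The reduced fibres of $\beta$ are projective spaces, so by proper base change every finite \'etale cover of $\widetilde P$ descends to $P$. Thus $\widetilde P$ is simply connected, and by Grothendieck's theorem again so is $Y$.

Consequently a $G$-torsor on $Y$ reduces to $G^0$, and it is trivial by Lemma \ref{lem:rigid}.
\end{proof}

\end{document}
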